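\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\fg}{\mathfrak{g}}
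\newcommand{\fq}{\mathfrak{q}}
\newcommand{\U}{\mathrm{U}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ht}{ht}
\newcommand{\KN}[1]{{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}_{KN}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Kakeya--Nikodym bounds on $\mathrm{U}(2,1)$]{A stronger Kakeya--Nikodym bound for Maass forms on $\mathrm{U}(2,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a normalized Hecke--Maass form with spectral parameter $\lambda$, on a compact congruence complex hyperbolic surface defined by a Hermitian form, has Kakeya--Nikodym norm $O(\lambda^{-1/4-\eta})$ for an absolute constant $\eta>0$. The previous bound, due to Hou, was $O(\lambda^{-1/28+\epsilon})$. The result is unconditional, and it improves the known $L^p$ bounds for these forms for all $2<p<10/3$.
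\end{abstract}

\maketitle

\section{Introduction}
Consider a compact Riemannian manifold $X$ of dimension $n$, and a Laplace eigenfunction $\psi$ of frequency $\lambda\geq1$ with $\|\psi\|_2=1$. Sogge \cite{So88} proved that
\[
\|\psi\|_p\ll\lambda^{\sigma(p)},\qquad \sigma(p)=\frac{n-1}{2}\Big(\frac12-\frac1p\Big),\qquad 2\leq p\leq\frac{2(n+1)}{n-1}.
\]
Inside this range, the obstruction to a better estimate is concentration along a geodesic. Write $\sT_\delta(\ell)$ for the $\delta$-neighborhood of a geodesic segment $\ell$ of length one. Such concentration is measured by the Kakeya--Nikodym norm \cite{So11,BS17}
\[
\KN{\psi}=\sup_\ell\|\psi\|_{L^2(\sT_{\lambda^{-1/2}}(\ell))}.
\]
Since $O(\lambda^{(n-1)/2})$ of these tubes cover $X$, one has $\lambda^{-(n-1)/4}\ll\KN{\psi}\leq1$. Inequalities that turn a saving in this norm into a saving in $\|\psi\|_p$ are due to Blair and Sogge \cite{BS17}, Gao, Wu and Xi \cite{GWX}, and Liu and Xi \cite{LX}. For $n=4$ and $2\leq p\leq 10/3$, \cite[Theorem 1.2]{LX} reads
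\begin{equation}\label{eq:LX}
\|\psi\|_p\ll_\epsilon\lambda^{\sigma(p)+\epsilon}\KN{\psi}^{\beta(p)},\qquad\beta(p)=\min\Big(1-\frac2p,\ \frac5p-\frac32\Big).
\end{equation}

In nonpositive curvature the Kakeya--Nikodym norm decays at least logarithmically \cite{BS18}. For Hecke--Maass forms, the amplification method of Iwaniec and Sarnak \cite{IS} gives power decay. Marshall \cite{Ma16} was the first to obtain this, on arithmetic hyperbolic surfaces, where Hou and Huang \cite{HH} later proved microlocal estimates. Hou treated hyperbolic $3$-manifolds in \cite{Ho24}. For complex hyperbolic surfaces, he proved in \cite[Theorem 1.1]{Ho25} that
\begin{equation}\label{eq:Hou}
\KN{\psi}\ll_\epsilon\lambda^{-1/28+\epsilon}.
\end{equation}
To our knowledge this is the best bound so far. Under the same hypotheses we obtain a saving more than seven times as large.

\begin{theorem}\label{thm:main}
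There is an absolute constant $\eta>0$ with the following property. Let $X$ be a compact arithmetic congruence complex hyperbolic surface as in \S\ref{sec:notation}, and let $\psi$ be a Hecke--Maass form on $X$ with $\|\psi\|_2=1$ and spectral parameter $\lambda\geq1$. Then
\[
\KN{\psi}\ll\lambda^{-1/4-\eta}.
\]
More generally, for every unit geodesic segment $\ell$ and every $\lambda^{-1/2}\leq\delta\leq1$,
\begin{equation}\label{eq:main}
\int_{\sT_\delta(\ell)}|\psi|^2\ll\delta^{1+4\eta}.
\end{equation}
The implied constants depend only on $X$.
\end{theorem}

\begin{corollary}
With $X$ and $\psi$ as above,
\[
\|\psi\|_p\ll_{X,p}\begin{cases}\lambda^{\frac12-\frac1p}&\text{if }2<p\leq14/5,\\ \lambda^{\frac98-\frac{11}{4p}}&\text{if }14/5\leq p<10/3.\end{cases}
\]
\end{corollary}
These exponents equal $\sigma(p)-\beta(p)/4$, so the corollary follows from \eqref{eq:LX}, applied on a finite cover if $X$ is an orbifold. The exponent deduced from \eqref{eq:Hou} in \cite{LX} is $\sigma(p)-\beta(p)/28+\epsilon$.

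The exponent $1/4$ is a natural threshold. On a general manifold even a single ball of radius $\delta$ can carry mass $\asymp\delta$, as zonal spherical harmonics show, and \eqref{eq:main} gives less than this for a whole tube. Our $\eta$ is effective but very small, and we do not compute it. The strongest conceivable bound is $\KN{\psi}\ll\lambda^{-3/4+\epsilon}$. We neither prove nor disprove it.

\subsection{Outline of the paper}
We lift $\psi$ to the group and estimate the mass of the geodesics that cross $\sT_\delta(\ell)$ at an angle about $\theta$. Each of them spends time $O(\delta/\theta)$ in the tube. This dyadic decomposition replaces the splitting into two frequency ranges in \cite{Ma16,Ho25}. We show that the mass is $O(\theta^{18/17-\epsilon})$, and also $O(\delta^{\eta_0})$ for some $\eta_0>0$. After fixing notation in \S\ref{sec:notation}, we deduce Theorem \ref{thm:main} in \S\ref{sec:amp} from three propositions, which are proved in \S\S\ref{sec:count}--\ref{sec:lift}.

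The first mass bound is of the type studied by Bourgain and Lindenstrauss \cite{BL} and Silberman and Venkatesh \cite{SV}, and we use a variant of the amplifier of \cite{Ma15,Ho25}. The gain comes from the count of Hecke returns in \S\ref{sec:count}. In \cite{Ho25} the amplifier is so short that all returns commute, and its primes have size $\theta^{-1/6}$. Ours have size $\theta^{-18/17}$. As in the doubling method \cite{GPR}, we regard the graph of a return as a rational point of a flag variety of $\U(3,3)$. Such points can be counted with Eisenstein series \cite{FMT}, and counted locally by rescaling with a diagonal element (compare \cite{HS}). We control the resulting excursions into the cusp with the integral inequalities of Eskin, Margulis and Mozes \cite{EMM}.

The second mass bound, proved in \S\ref{sec:subspace}, is needed only to pass from $\lambda^{-1/4+\epsilon}$ to $\lambda^{-1/4-\eta}$. It uses a quantitative form of the induction on dimension of Shem-Tov and Silberman \cite{SS1,SS2}. Their general non-concentration theorem requires small stabilizers, whereas we must allow $\U(1,1)\times\U(1)$. We handle this with Hecke relations that are supported away from the orbit of the stabilizer.

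\section{Notation}\label{sec:notation}
The setting is that of \cite{Ho25}. Implied constants may depend on $X$, on $\epsilon$ and on a compact set $\Omega$, but never on an eigenfunction.

\subsection{Unitary groups}
Let $E/F$ be a CM extension with $F\neq\BQ$. Let $(V,\langle\,,\rangle)$ be a Hermitian space of dimension $3$ over $E$, of signature $(2,1)$ at one real place $v_0$ of $F$ and definite at the others. In particular $V$ is anisotropic. Put $\bG=\U(V)$, with center $\bZ$, and let $\BA$ be the adeles of $F$. Fix an $\cO_E$-lattice $L\subset V$ and a compact open subgroup $K_f=\prod K_v$ of $\bG(\BA_f)$ preserving $L$. The set $\sP$ consists of all but finitely many of the finite places of $F$ that split in $E$. We require that for $v\in\sP$ the lattice $L_v$ is self-dual and identifies $(\bG(F_v),K_v)$ with $(\GL(3,F_v),\GL(3,\cO_v))$. Let $\varpi_v$ be a uniformizer and $q_v$ the order of the residue field. For large $P$, the set $\sP(P)=\{v\in\sP: P\leq q_v\leq2P\}$ has $\asymp P/\log P$ elements.

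We measure the denominator of $\gamma\in\bG(\BA_f)$ by
\[
m(\gamma)=[L:L\cap\gamma^{-1}L].
\]
This is submultiplicative, and $m(\gamma^{-1})=m(\gamma)$.

\subsection{Lie groups}
Choose coordinates on $V_{v_0}$ in which the form is $z_1\bar z_3+z_2\bar z_2+z_3\bar z_1$, and set $G=\bG(F_{v_0})=\U(2,1)$ and $K=G\cap\U(3)$. We view $\bG(F)$ as a subgroup of $G$, and write $d$ for the Euclidean distance between matrices. The complex hyperbolic plane is $G/K$, with origin $o$. Let $H=\mathrm{diag}(\frac12,0,-\frac12)$, $a(t)=\exp(tH)$ and $A=\{a(t)\}$. The metric is scaled so that $a(t)o$ has unit speed, and we put $\ell_0=\{a(t)o:|t|\leq\frac12\}$. If $M$ is the centralizer of $A$ in $K$, then
\[
T=MA=\{\mathrm{diag}(z,\zeta,1/\bar z):z\in\BC^\times,\ |\zeta|=1\}
\]
has index two in the normalizer $N_G(A)$. The Iwasawa decomposition is written $g\in N\,a(A(g))\,\kappa(g)$. Let $\fg=\mathfrak{su}(V)$, a Lie algebra of dimension $8$ over $F$, and $\fg_0=\fg\otimes F_{v_0}$. The element $Z=\mathrm{diag}(i,-2i,i)$ of $\fg_0$ lies in the Lie algebra of $M$.

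\subsection{Hecke algebras}
Put $K^0=K_f\prod_{v\mid\infty,\,v\neq v_0}\bG(F_v)$ and $\cY=\bG(F)\backslash\bG(\BA)/K^0$. We fix a Haar measure on $G$, give $K^0$ volume one, and regard $L^2(\cY)$ as a subspace of $L^2(\bG(F)\backslash\bG(\BA))$. For $v\in\sP$, let $\Phi_v(n_1,n_2,n_3)$ be the characteristic function of $K_f\,\mathrm{diag}(\varpi_v^{n_1},\varpi_v^{n_2},\varpi_v^{n_3})K_f$. On its support, $m=q_v^{|n_1|+|n_2|+|n_3|}$. These functions generate a commutative convolution algebra $\cH$, which acts on $L^2(\cY)$ by normal operators. Set
\[
\cA_v=q_v^{-1}\Phi_v(1,0,0),\qquad\cB_v=q_v^{-2}\Phi_v(1,0,-1),\qquad\cC_v=q_v^{-4}\Phi_v(2,0,-2).
\]
As operators on $L^2(\cY)$ they satisfy
\begin{equation}\label{eq:hecke}
\cA_v^*\cA_v=\cB_v+1+q_v^{-1}+q_v^{-2},\qquad\cB_v^2\leq2\cC_v+C_0,
\end{equation}
with $C_0$ absolute. The identity is \cite[Lemma 3.1]{Ma15}. For the inequality, recall that the Satake transform of $\cC_v$ is a Hall--Littlewood polynomial with parameter $q_v^{-1}$ \cite[Ch.~V, \S3]{Mac}. So $\cC_v-(\cA_v^*\cA_v)^2$ is a linear combination, with bounded coefficients, of $\cA_v^3\Phi_v(-1,-1,-1)$, its adjoint, $\cA_v^*\cA_v$ and $1$. At a point of the joint spectrum where $\cA_v=a$, both $\cC_v$ and $\cB_v^2$ therefore equal $|a|^4+O(1+|a|^3)$.

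\subsection{Maass forms}
By a \emph{Hecke eigenfunction} we mean a smooth $\bZ(\BA)$-invariant function $\Psi$ on $\cY$ that is an eigenfunction of $\cH$. We write $\cA_v\Psi=a_v\Psi$, and
\[
\mu_\Psi(B)=\int_B|\Psi(g)|^2dg\qquad(B\subset G).
\]
For $B\subset\Omega$ we have $\mu_\Psi(B)\ll\|\Psi\|_2^2$. Our surface is $X=\bZ(\BA)\backslash\cY/K$. A Hecke--Maass form with spectral parameter $\lambda$ is a Hecke eigenfunction $\psi$ on $X$ with Laplace eigenvalue $1+\lambda^2$.

Each of the finitely many components of $X$ is the image of $Gg_f$ for some $g_f\in\bG(\BA_f)$. We may replace $(L,K_f,\psi)$ by $(g_fL,g_fK_fg_f^{-1},\psi(\,\cdot\,g_f))$ and remove finitely many places from $\sP$. It therefore suffices to prove \eqref{eq:main} for the tubes $\sT_\delta(g_0\ell_0)\subset G/K$, with $g_0$ in a compact set $\Omega\subset G$.

\section{Amplification and main theorem}\label{sec:amp}
\subsection{Amplification inequality}
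\begin{lemma}\label{lem:amp}
Let $\Psi$ be a Hecke eigenfunction of norm one, and let $B\subset G$ be compact. Suppose that $\cT,\phi\in\cH$ satisfy $\cT\Psi=c\Psi$, and $\cT^*\cT\leq\phi$ on $L^2(\cY)$. Then
\[
|c|^2\mu_\Psi(B)\leq\sum_{\gamma\in\bG(F)\cap BB^{-1}}|\phi(\gamma)|.
\]
\end{lemma}
\begin{proof}
Let $f=1_B\Psi$, a function on $G$, and $\Theta(x)=\sum_{\gamma\in\bG(F)}(f\otimes1_{K^0})(\gamma x)$. Unfolding gives $\langle\Theta,\Psi\rangle=\|f\|_2^2=\mu_\Psi(B)$. As $\cT$ is normal,
\[
|c|^2\mu_\Psi(B)^2=|\langle\cT\Theta,\Psi\rangle|^2\leq\langle\phi\Theta,\Theta\rangle=\sum_{\gamma\in\bG(F)}\phi(\gamma)\int_Gf(\gamma^{-1}g)\overline{f(g)}\,dg.
\]
Each integral is at most $\mu_\Psi(B)$ in absolute value, and vanishes unless $\gamma\in BB^{-1}$.
\end{proof}

\subsection{Estimates of Hecke returns}
For $g_0\in\Omega$, $Q\geq1$ and $0<\theta\leq1$, put
\[
\cM(Q,\theta)=\{\gamma\in\bG(F)\cap\Omega: m(\gamma)\leq Q,\ d(g_0^{-1}\gamma g_0,T)\leq\theta\}.
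\]
The next proposition is proved in \S\ref{sec:count}.

\begin{proposition}\label{prop:count}
We have
\begin{equation}\label{eq:countU}
|\cM(Q,\theta)|\ll(Q/\theta)^\epsilon\,(Q+Q^2\theta^2+Q^3\theta^6).
\end{equation}
If $Q\geq\theta^{-3}$ and $\xi\in E$ is a root of unity, then
\begin{equation}\label{eq:countSU}
|\{\gamma\in\cM(Q,\theta):\det\gamma=\xi,\ m(\gamma)\geq Q/16\}|\ll Q^\epsilon\,(Q^{5/3}\theta^2+Q^{8/3}\theta^6).
\end{equation}
\end{proposition}

\subsection{Construction of amplifier}
\begin{proposition}\label{prop:tube}
If $\Psi$ is a Hecke eigenfunction of norm one, $g_0\in\Omega$ and $0<\theta\leq1$, then
\[
\mu_\Psi\{g\in\Omega:d(g_0^{-1}g,N_G(A))\leq\theta\}\ll\theta^{18/17-\epsilon}.
\]
\end{proposition}
\begin{proof}
We may take $\theta$ small. The set is the union of two compact sets $B$, one for each coset of $T$, and $g_0^{-1}BB^{-1}g_0$ lies within $O(\theta)$ of $T$. Let $P=\theta^{-18/17}$. We use Proposition \ref{prop:count} for a larger compact set, and note that $BB^{-1}$ contains $O(1)$ elements of $\bG(F)\cap K_f$.

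Suppose first that $|a_v|\geq1/2$ for at least half of the $v\in\sP(P)$. Summing over these places, put $\cT=\sum(\bar a_v/|a_v|)\cA_v$ and $\phi=\cT^*\cT$. Then $|c|\gg P^{1-\epsilon}$. By \eqref{eq:hecke}, $\phi$ is $O(P)$ on $K_f$ and $O(P^{-2})$ elsewhere, and it is supported where $m\leq4P^2$. Lemma \ref{lem:amp} and \eqref{eq:countU} give
\[
\mu_\Psi(B)\ll P^{-2+\epsilon}\big(P+P^{-2}(P^2+P^4\theta^2+P^6\theta^6)\big)\ll P^{-1+\epsilon}.
\]

Otherwise we sum over the $v\in\sP(P)$ with $|a_v|<1/2$, and put
\[
\cT=\sum_v\cB_v,\qquad\phi=\sum_{v\neq v'}\cB_v\cB_{v'}+\sum_v(2\cC_v+C_0).
\]
By \eqref{eq:hecke}, $\cT^*\cT\leq\phi$, and each $\cB_v$ acts on $\Psi$ by a scalar less than $-3/4$. So again $|c|\gg P^{1-\epsilon}$. The function $\phi$ is $O(P)$ on $K_f$ and $O(P^{-4})$ elsewhere. A rational $\gamma\notin K_f$ in its support has $P^4\leq m(\gamma)\leq16P^4$. Its determinant is a unit of $\cO_E$ all of whose conjugates have modulus one, hence is a root of unity. Thus \eqref{eq:countSU} applies, and
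\[
\mu_\Psi(B)\ll P^{\epsilon}\big(P^{-1}+P^{2/3}\theta^2+P^{14/3}\theta^6\big)\ll P^{-1+\epsilon}.\qedhere
\]
\end{proof}

\subsection{Proof of main theorem}
We need two further results, proved in \S\ref{sec:subspace} and \S\ref{sec:lift} respectively. For a real subspace $U\subset\fg_0$, define
\[
\Sigma(U,\delta)=\{g\in\Omega:d(\Ad(g)Z,U)\leq\delta\}.
\]

\begin{proposition}\label{prop:subspace}
There is an absolute constant $0<\eta_0<1$ such that $\mu_\Psi(\Sigma(U,\delta))\ll\delta^{\eta_0}$ for all Hecke eigenfunctions $\Psi$ of norm one, all subspaces $U\neq\fg_0$ and all $\delta>0$.
\end{proposition}

Given $g_0\in\Omega$, let $\Lambda(g)$ be the measure of the set of $t\in[-1,1]$ with $ga(t)o\in\sT_{2\delta}(g_0\ell_0)$.

\begin{proposition}\label{prop:lift}
Let $\psi$ be as in Theorem \ref{thm:main}, let $\lambda^{-1/2}\leq\delta\leq1$, and let $\epsilon>0$. There are Hecke eigenfunctions $\Psi_1,\Psi_2$ of norm $O(1)$ such that
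\[
\int_{\sT_\delta(g_0\ell_0)}|\psi|^2\ll\delta^{-3\epsilon}\int_G\Lambda(g)\big(|\Psi_1(g)|^2+|\Psi_2(g)|^2\big)dg+\delta^2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The support of $\Lambda$ is bounded, and we enlarge $\Omega$ to contain it. If $\Lambda(g)\neq0$, then $g_0^{-1}g$ is within $O(\delta)$ of a bounded element $h$ of $AKA$. We have $\operatorname{tr}(H\Ad(h)Z)=0$, because $A$ fixes $H$ and $Z$, and $H$ is orthogonal to the Lie algebra of $K$. So $\Lambda$ is supported in $\Sigma(U,O(\delta))$ for a hyperplane $U$.

Next, we claim that
\[
\Lambda(g)\ll\frac{\delta}{\delta+d(g_0^{-1}g,N_G(A))}.
\]
We may assume $\Lambda(g)\geq10\delta$. Two points of the geodesic $ga(t)o$, at least $\Lambda(g)$ apart, then lie within $2\delta$ of $g_0\ell_0$. The map $(x,y)\mapsto\exp_x^{-1}y$ is smooth, so the unit tangent vector at the first point is within $O(\delta/\Lambda(g))$ of a unit vector tangent to $g_0\ell_0$. The unit tangent bundle is $G/M$, and the vectors tangent to $g_0Ao$ form $g_0N_G(A)/M$. Since also $\Lambda\leq2$, the claim follows.

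As $21/20<18/17$, Propositions \ref{prop:tube} and \ref{prop:subspace} now give
\[
\int_G\Lambda|\Psi_i|^2\ll\sum_{\substack{\delta\leq\theta\ll1\\ \theta\text{ dyadic}}}\frac\delta\theta\min(\theta^{21/20},\delta^{\eta_0})\ll\delta^{1+\eta_0/21}\log(2/\delta).
\]
By Proposition \ref{prop:lift}, \eqref{eq:main} holds with $4\eta=\eta_0/22$. The case $\delta=\lambda^{-1/2}$ is the bound for $\KN{\psi}$.
\end{proof}

\section{Counting in the doubled space}\label{sec:count}
This section contains the proof of Proposition \ref{prop:count}. Changing the coordinates on $V_{v_0}$ by $g_0$ alters all norms by bounded factors, so we take $g_0=1$.

\subsection{Heights}
Give $\BV=V\oplus V$ the Hermitian form whose value at $(u,u')$ is $\langle u',u'\rangle-\langle u,u\rangle$. Its unitary group $\bH$ is the quasi-split $\U(3,3)$. We call a totally isotropic $E$-subspace of dimension three a \emph{Lagrangian}, and a subspace of dimension two a \emph{plane}. The graph $W_\gamma=\{(u,\gamma u)\}$ of any $\gamma\in\bG(F)$ is a Lagrangian.

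For each place $w$ of $E$ we define $\|\cdot\|_w$ on $\bigwedge^k\BV_w$. At finite places it is the normalized norm attached to the lattice $L\oplus L$. At infinite places it is the square of the norm induced by a fixed positive definite Hermitian form on $\BV_w$. For $g\in\GL(\BV)(\BA_E)$ and a subspace $W\subset\BV$ with basis $x_1,\dots,x_k$, put
\[
\Ht_g(W)=\prod_w\|g_w(x_1\wedge\dots\wedge x_k)\|_w,\qquad\alpha_k(g)=\max_{\dim W=k}\Ht_g(W)^{-1},
\]
with $\Ht_g(0)=1$. Another choice of lattice and archimedean norms changes heights by factors bounded independently of $g$. We use two standard facts. The first is submodularity \cite{StV}, which holds place by place:
\begin{equation}\label{eq:submod}
\Ht_g(W\cap W')\Ht_g(W+W')\leq\Ht_g(W)\Ht_g(W').
\end{equation}
The second is Minkowski's theorem over $E$ (see \cite{BV}), applied to the dual of a quotient $W_2/W_1$ of dimension $r$. It gives a hyperplane $W$ of $W_2$ containing $W_1$ such that, uniformly in $g$,
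\begin{equation}\label{eq:mink}
\Ht_g(W)\ll\Ht_g(W_1)^{1/r}\Ht_g(W_2)^{1-1/r}.
\end{equation}

Let $D_\theta\in\bH(F_{v_0})$ multiply the vectors $(u,u)$ by $\theta^{1/2}$ and the vectors $(-u,u)$ by $\theta^{-1/2}$. For $t$ in a bounded subset of $T$, the element $g_t=D_\theta\circ(t\oplus1)\in\bH(F_{v_0})$ satisfies
\begin{equation}\label{eq:norm}
|g_t(u,u')|^2\asymp\theta|u|^2+\theta^{-1}|u'-tu|^2.
\end{equation}
Hence $\alpha_k(g_t)\ll\theta^{-k}$, and moving $t$ by $O(\theta)$ changes $\alpha_k(g_t)$ by a bounded factor. Moreover,
\begin{equation}\label{eq:graph}
\Ht_{g_t}(W_\gamma)\asymp\theta^3m(\gamma)\qquad\text{if }d(\gamma,t)\ll\theta.
\end{equation}
Indeed, use the basis $(u_i,\gamma u_i)$ of $W_\gamma$ that comes from a fixed basis of $V$. Up to constants, the place over $v_0$ contributes $\theta^3$, the other infinite places contribute $1$, and the finite places contribute $[L:L\cap\gamma^{-1}L]$.

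\subsection{Lagrangians of bounded height}
Let $\cN(g,Y)$ be the number of Lagrangians with $\Ht_g(W)\leq Y$.

\begin{lemma}\label{lem:cells}
For $g\in\bH(\BA)$ and $Y>0$, writing $\alpha_k=\alpha_k(g)$, we have
\[
\cN(g,Y)\ll(Y\alpha_3)^\epsilon\big(Y^3+Y^2\alpha_1^2+(Y+Y^2)\alpha_3\big).
\]
\end{lemma}
\begin{proof}
Take a hyperbolic basis $e_{\pm1},e_{\pm2},e_{\pm3}$ of $\BV$, and use its standard norms. Let $\bN$ be the unipotent radical of the Borel subgroup fixing the flag defined by $e_{-1},e_{-2},e_{-3}$. By reduction theory \cite{Go}, $g=ka\gamma$, where $k$ lies in a fixed compact set, $\gamma\in\bH(F)$, and $a$ multiplies $e_{\pm i}$ by $y_i^{\pm1/[E:\BQ]}$ at each infinite place, for some $y_1\geq y_2\geq y_3\geq1$. So we may assume $g=a$. Note that $y_1\leq\alpha_1$ and $y_1y_2y_3\leq\alpha_3$.

For a triple of signs $\sigma$, let $W_\sigma=\langle e_{\sigma_11},e_{\sigma_22},e_{\sigma_33}\rangle$. By the Bruhat decomposition, each Lagrangian is uniquely of the form $nW_\sigma$ with $n\in\bN_\sigma(F)$, where $\bN_\sigma$ is the product of the root groups of $\bN$ that move $W_\sigma$. Order the basis of $W_\sigma$ as in the list $e_1,e_2,e_3,e_{-3},e_{-2},e_{-1}$, and call the heights of its members $h_1\geq h_2\geq h_3$. These are the numbers $y_i^{\sigma_i}$. In the usual chart about $W_\sigma$, the group $\bN_\sigma$ consists of the skew-Hermitian $3\times3$ matrices whose entry $ij$, for $i\leq j$, vanishes outside the set $R_\sigma$ in the table below. Conjugation by $a^{-1}$ multiplies the measure of $\bN_\sigma(\BA)$ by
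\[
J_\sigma=\prod_{ii\in R_\sigma}h_i\prod_{ij\in R_\sigma,\ i<j}h_ih_j.
\]
If $n$ lies in a bounded fundamental domain for $\bN_\sigma(\BA)/\bN_\sigma(F)$, then $ana^{-1}$ is bounded. Therefore
\[
\sum_{n\in\bN_\sigma(F)}\Ht_a(nW_\sigma)^{-s}\ll\int_{\bN_\sigma(\BA)}\Ht_{an}(W_\sigma)^{-s}dn=\frac{J_\sigma}{(h_1h_2h_3)^s}\int_{\bN_\sigma(\BA)}\Ht_n(W_\sigma)^{-s}dn.
\]
Put $s_{ij}=2s+1-i-j$. By the Gindikin--Karpelevich formula (see \cite{Lai} for quasi-split groups), the last integral converges if $s_{ij}>1$ for all $ij\in R_\sigma$. Up to finitely many local factors it is
\[
\prod_{ii\in R_\sigma}\frac{\zeta_F(s_{ii})}{\zeta_F(s_{ii}+1)}\prod_{ij\in R_\sigma,\ i<j}\frac{\zeta_E(s_{ij})}{\zeta_E(s_{ij}+1)}.
\]
In particular it converges for $s>s_\sigma$, with $s_\sigma$ as follows.
\[
\begin{array}{c|l|c|l}
\sigma&R_\sigma&s_\sigma&J_\sigma(h_1h_2h_3)^{-s_\sigma}\\ \hline
(-,-,-)&\varnothing&1&y_1y_2y_3\\
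(-,-,+)&11&1&y_1y_2\\
(-,+,-)&11,12&3/2&y_1(y_1y_2y_3)^{1/2}\\
(-,+,+)&11,12,22&2&y_1^2\\
(+,-,-)&11,12,13&2&y_1y_2y_3\\
(+,-,+)&11,12,13,22&2&y_1y_2\\
(+,+,-)&11,12,13,22,23&5/2&(y_1y_2y_3)^{1/2}\\
(+,+,+)&11,12,13,22,23,33&3&1
\end{array}
\]
Take $s=s_\sigma+\epsilon$. The cell $\sigma$ then contributes to $\cN(a,Y)$ at most $O((Y\alpha_3)^\epsilon Y^{s_\sigma})$ times the last column. We finish by noting that $Y^{3/2}\alpha_1\alpha_3^{1/2}\leq Y^2\alpha_1^2+Y\alpha_3$ and $Y^{5/2}\alpha_3^{1/2}\leq Y^3+Y^2\alpha_3$.
\end{proof}

With $g=1$, the lemma and \eqref{eq:graph} give
\begin{equation}\label{eq:crude}
|\{\gamma\in\bG(F)\cap\Omega:m(\gamma)\leq Q\}|\ll Q^{3+\epsilon}.
\end{equation}
The condition on the determinant in \eqref{eq:countSU} will enter through the next lemma.

\begin{lemma}\label{lem:pencil}
Let $g\in\bH(\BA)$ and $Y\geq1$. Let $\cW$ be a set of Lagrangians with $\Ht_g(W)\asymp Y$, no two of which contain a common plane. Then $|\cW|\ll Y^{-1/3}\cN(g,CY)$ for some $C\ll1$.
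\end{lemma}
\begin{proof}
We drop $g$ from the notation. For $W\in\cW$, choose a plane $U\subset W$ of least height, and put $h=\Ht(W)/\Ht(U)$. By \eqref{eq:mink} we have $h\gg Y^{1/3}$. Also by \eqref{eq:mink}, every line $U_1\subset W$ satisfies $\Ht(U)^2\ll\Ht(U_1)\Ht(W)$, that is, $\Ht(U)\ll h\Ht(U_1)$.

Let $C_1$ be a large constant, and let $W'\supset U$ be a Lagrangian with $\Ht(W')\geq C_1\Ht(W)$. If $U'\neq U$ is a plane in $W'$, then \eqref{eq:submod} gives
\[
\Ht(U')\geq C_1h\Ht(U\cap U')>\Ht(U).
\]
So $W'$ determines $U$, and hence determines $W\in\cW$. It remains to find $\gg h$ such $W'$ of height $O(Y)$.

Move $U$ to $\langle e_{-1},e_{-2}\rangle$ by an element of $\bH(F)$, and apply the Iwasawa decomposition for its stabilizer. The Lagrangians $W'\supset U$ then correspond to the isotropic lines of $\langle e_{-3},e_3\rangle$, and $\Ht(W')/\Ht(U)$ is comparable to the height of the line twisted by some element of $\U(1,1)(\BA)$. Fix $\iota\in E^\times$ with $\bar\iota=-\iota$. By reduction theory for $\U(1,1)$ we may assume that, for some $y\geq1$, the line $Ee_{-3}$ has height $\asymp y^{-1}$, and the other isotropic lines $E(e_3+\iota xe_{-3})$, $x\in F$, have height
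\[
\asymp y\,\mathrm N(\fq)^2\prod_{v\mid\infty}\max\big(1,|x|_v\,y^{-1/[F:\BQ]}\big)^2.
\]
Here $\fq\subset\cO_F$ is the denominator of $x$. One of these lines has height $\asymp h\gg1$, so $y\ll h$.

Now take $\mathrm N(\fq)$ between $C_2(h/y)^{1/2}$ and $2C_2(h/y)^{1/2}$, where $C_2$ is a large constant. The number of classes in $F/\cO_F$ with such a denominator is $\sum_\fq|(\cO_F/\fq)^\times|\gg h/y$. Each class has $\gg y$ representatives with $|x|_v\ll y^{1/[F:\BQ]}$ for all $v\mid\infty$. This produces $\gg h$ Lagrangians $W'$ with $\Ht(W')\asymp C_2^2\Ht(W)$, as required.
\end{proof}

\subsection{Averages over the torus}
All integrals over $T$, and over $T_\xi=\{t\in T:\det t=\xi\}$, are taken over fixed bounded subsets. The following lemma is proved by the method of \cite[\S5]{EMM}.

\begin{lemma}\label{lem:EMM}
For $1\leq k\leq5$ we have $\int_T\alpha_k(g_t)\,dt\ll\theta^{-\epsilon}$.
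\end{lemma}
\begin{proof}
Write $t=\mathrm{diag}(z,\zeta,1/\bar z)$, with $\zeta=\pm(1+ix)/(1-ix)$ and $x\in[-1,1]$. For each sign, use the coordinates
\[
(p_1,r_1)=(u_1,u_1'),\qquad(p_2,r_2)=(i(u_2'\pm u_2),\,u_2'\mp u_2),\qquad(p_3,r_3)=(u_3',u_3)
\]
on $\BV_{v_0}$, with their Euclidean norm. For $\mathbf x=(z,x)\in\BC\times\BR=\BR^3$, let $n(\mathbf x)$ fix the $p_j$ and subtract $(zp_1,xp_2,\bar zp_3)$ from $(r_1,r_2,r_3)$. Let $d_\rho$ multiply the $p_j$ by $\rho^{1/2}$ and the $r_j$ by $\rho^{-1/2}$. By \eqref{eq:norm}, $\alpha_k(g_t)\asymp\alpha_k(d_\theta n(\mathbf x))$.

We first show that, for $0<\rho\leq1/3$ and $0\neq f\in\bigwedge^k\BC^6$,
\begin{equation}\label{eq:linear}
\int_{[0,1]^3}|d_\rho n(\mathbf x)f|^{-2}d\mathbf x\leq C\log(1/\rho)\,|f|^{-2},
\end{equation}
with $C\geq1$ absolute. The operator is the product of two commuting factors, one acting on the second pair of coordinates and one on the other two pairs. We integrate over $x$ and over $z$ in turn. Under either factor, $\bigwedge^k\BC^6$ is an orthogonal sum of trivial representations and copies of $\BC^2$, $\overline{\BC^2}$ and $\BC^2\otimes\overline{\BC^2}$, the last two occurring only for $z$. It is enough to treat a unit vector in one summand. For $\BC^2$ we use
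\[
\int_0^1\frac{dx}{\rho|p|^2+\rho^{-1}|r-xp|^2}\ll\frac1{|p|^2+|r|^2}.
\]
This is clear if $|r|\geq2|p|$, and otherwise follows from $\int_\BR(\rho+x^2/\rho)^{-1}dx=\pi$. For the variable $z$ we apply it to $\operatorname{Re}z$, and $\overline{\BC^2}$ is the same. In $\BC^2\otimes\overline{\BC^2}$, only one coordinate $f_1$ is contracted by $d_\rho$, and it is fixed by the unipotent. If $|f_1|$ is smaller than a suitable constant, the integrand is therefore bounded. If not, it is at most $(\rho^2|f_1|^2+|f_2-zf_1|^2)^{-1}$, where $f_2$ is another coordinate, and the integral is $O(\log(1/\rho))$. This proves \eqref{eq:linear}.

Fix $\rho$. For a function $\varphi$ on $\GL(6,\BC)$, put $I\varphi(g)=\int_{[0,1]^3}\varphi(d_\rho n(\mathbf x)g)\,d\mathbf x$. Choose $\omega\geq1$ so that the elements $d_\rho n(\mathbf x)$ occurring here change every height by a factor in $[\omega^{-1},\omega]$. Let $W$ attain $\alpha_k(g)$. If all other $k$-dimensional subspaces have height at least $\omega^2\Ht_g(W)$, then $W$ attains every $\alpha_k(d_\rho n(\mathbf x)g)$, and \eqref{eq:linear} applies. Otherwise \eqref{eq:submod} gives $\alpha_k(g)^2\leq\omega^2\alpha_{k-j}(g)\alpha_{k+j}(g)$ for some $j\geq1$. In both cases
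\[
I\alpha_k\leq C\log(1/\rho)\,\alpha_k+\omega^2\max_{j\geq1}(\alpha_{k-j}\alpha_{k+j})^{1/2}.
\]
The functions $\alpha_0$ and $\alpha_6$ are fixed by $I$. The value of $k(6-k)$ exceeds the mean of its values at $k\pm j$ by $j^2$. So $\varphi=\sum_{k=0}^6\omega^{-2k(6-k)}\alpha_k$ satisfies
\[
I\varphi\leq(C\log(1/\rho)+5)\,\varphi.
\]

Finally, $d_\rho n(\mathbf x_l)\cdots d_\rho n(\mathbf x_1)=d_{\rho^l}n(\mathbf x_1+\rho\mathbf x_2+\dots+\rho^{l-1}\mathbf x_l)$. For fixed $\mathbf x_2,\dots,\mathbf x_l$, the argument of $n$ covers $[\frac12,1]^3$ as $\mathbf x_1$ varies. Hence, for bounded $\mathbf x_0$,
\[
\int_{\mathbf x_0+[1/2,1]^3}\varphi(d_{\rho^l}n(\mathbf x))\,d\mathbf x\leq I^l\varphi(n(\mathbf x_0))\ll(C\log(1/\rho)+5)^l.
\]
Choose $\rho$ with $C\log(1/\rho)+5\leq\rho^{-\epsilon}$, and then $l$ with $\rho^l\asymp\theta$. Boundedly many such cubes cover the domain of integration.
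\end{proof}

\begin{lemma}\label{lem:slice}
For $|\xi|=1$ we have $\int_{T_\xi}\alpha_3(g_t)\,dt\ll\theta^{-1-\epsilon}$ and $\int_{T_\xi}\alpha_1(g_t)^2dt\ll\theta^{-1}$.
\end{lemma}
\begin{proof}
For the first bound, apply Lemma \ref{lem:EMM} to the $\theta$-neighborhood of $T_\xi$ in $T$. For the second we may assume that $\theta$ is small, and consider only those $t$ with $\alpha_1(g_t)\geq\theta^{-1/2}$.

By finiteness of the class number and the unit theorem, every line in $\BV$ has a generator $(u,u')\in L\oplus L$ whose finite norms have product $\asymp1$, and whose norm is $\asymp1$ at each infinite place not over $v_0$. Then $u$ and $u'$ belong to the set $\cL$ of vectors of $L$ bounded by a fixed constant at those infinite places. This set is uniformly discrete in $V_{v_0}=\BC^3$. For the line attaining $\alpha_1(g_t)$, \eqref{eq:norm} gives
\begin{equation}\label{eq:short}
\alpha_1(g_t)^2\asymp\theta^{-2}\big(|u|^2+\theta^{-2}|u'-tu|^2\big)^{-2}.
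\end{equation}
Thus $|u|\ll\theta^{-1/4}$ and $|u'-tu|\ll\theta^{3/4}$. In particular $u\neq0$, so $|u|\gg1$.

Write $t=\mathrm{diag}(re^{i\vartheta},\xi e^{-2i\vartheta},r^{-1}e^{i\vartheta})$, with $r\asymp1$. Fix $u$ with $|u|\asymp R$, and put $R'=\max(|u_1|,|u_3|)$. The vectors $tu$ are covered by $O(R(1+R'))$ unit balls, which bounds the number of relevant $u'$. For given $u'$ and $j\geq0$, the condition $|u'-tu|\leq2^j\theta R$ confines $\vartheta$ to a set of measure $O(2^j\theta)$, and $r$ to a set of measure $O(2^j\min(1,\theta R/R'))$. Summing over $j$, we find that the right side of \eqref{eq:short} has integral
\[
\ll\theta^{-1}R^{-4}\min(1,\theta R/R').
\]
There are $O(R^2)$ vectors $u$ with $R'\leq1$, and together they contribute $O(\theta^{-1}R^{-1})$. The other $O(R^6)$ vectors contribute $O(R^4)$. Summing over dyadic $1\ll R\ll\theta^{-1/4}$ gives the result.
\end{proof}

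\subsection{Proof of Proposition \ref{prop:count}}
Put $Y=Q\theta^3$, so that $Y\alpha_3(g_t)\ll Q$. For each $\gamma\in\cM(Q,\theta)$, the estimate \eqref{eq:graph} holds on a subset of $T$ of measure $\gg\theta^3$. By Lemmas \ref{lem:cells} and \ref{lem:EMM}, and the bound $\alpha_1^2\ll\theta^{-1}\alpha_1$,
\[
|\cM(Q,\theta)|\ll\theta^{-3}\int_T\cN(g_t,CY)\,dt\ll(Q/\theta)^\epsilon\,\theta^{-3}(Y^3+Y^2\theta^{-1}+Y).
\]
This is \eqref{eq:countU}.

Now let $Y\geq1$. Each $\gamma$ counted in \eqref{eq:countSU} has $\Ht_{g_t}(W_\gamma)\asymp Y$ on a subset of $T_\xi$ of measure $\gg\theta^2$. Suppose that the graphs of two such elements $\gamma,\gamma'$ share a plane. Then $\gamma^{-1}\gamma'$ is the identity on a plane of $V$, which is nondegenerate because $V$ is anisotropic. On the orthogonal line it acts by its determinant, which is $1$. So $\gamma=\gamma'$, and Lemma \ref{lem:pencil} applies. With Lemmas \ref{lem:cells} and \ref{lem:slice}, it bounds the count by
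\[
\ll\theta^{-2}Y^{-1/3}\int_{T_\xi}\cN(g_t,CY)\,dt\ll Q^\epsilon\,\theta^{-2}Y^{-1/3}(Y^3+Y^2\theta^{-1}).
\]
This is \eqref{eq:countSU}.\qed

\section{Bounds near a linear subspace}\label{sec:subspace}
Here we prove Proposition \ref{prop:subspace}.

\subsection{Approximate stabilizers}
Let $U\subset\fg_0$ have dimension between $1$ and $7$, let $\delta$ be small, and put $P=\delta^{-c_0}$ for a small absolute constant $c_0>0$. For $\gamma\in G$, let $S_\gamma:U\to U^\perp$ be $\Ad(\gamma)$ followed by orthogonal projection. Define
\[
\cR=\{\gamma\in\bG(F)\cap\Omega\Omega^{-1}:m(\gamma)\leq16P^4\},\qquad\cR_0=\{\gamma\in\cR:\|S_\gamma\|\leq\delta^{1/2}\},
\]
and let $\Gamma_0$ be the group generated by $\cR_0$.

Let $x$ and $x^*$ be variables in $V$ and its dual. The ring $E[x,x^*]/(x^*(x))$ is a bigraded integral domain, and its pieces $\mathcal S_{i,j}$ are irreducible representations of $\GL(V)$.

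\begin{lemma}\label{lem:invariant}
If $c_0$ and $\delta$ are small enough, then $\Gamma_0$ fixes a nonzero $\tau\in\mathcal S_{k,k}$ for some $k\in\{1,2,3\}$.
\end{lemma}
\begin{proof}
Let $\gamma$ be a product of at most $64$ elements of $\cR_0$. Then $\Ad(\gamma)\in\End_F(\fg)$ is bounded at every infinite place, and it has a denominator in $\cO_F$ of norm $\ll m(\gamma)^2\ll P^{512}$. Also $\|S_\gamma\|\ll\delta^{1/2}$, so at $v_0$ it lies within $O(\delta^{1/2})$ of a hyperplane of $\End(\fg_0)$ that depends only on $U$. Form the determinant of any $64$ of these vectors, in a fixed basis of $\End_F(\fg)$. It is an element of $F$, and the product of its absolute values is $O(\delta^{1/2}P^{64\cdot512})$. For $c_0$ small it vanishes, by the product formula.

The spans of the words of length at most $j$ increase strictly with $j$ until they stabilize. So $\Ad(\Gamma_0)$ spans a proper subalgebra of $\End_F(\fg)$. Extend scalars to $\BC$ at a definite place, where $\Gamma_0$ acts unitarily. By Burnside's theorem $\fg\otimes\BC$ is reducible, so a non-scalar projection commutes with $\Gamma_0$. Dimensions of fixed spaces do not change under field extension. Hence $\Gamma_0$ fixes a nonzero vector in a nontrivial irreducible summand of $\End(\fg\otimes E)=\End(\mathfrak{sl}(V))$.

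These summands are $\mathcal S_{1,1}$, $\mathcal S_{2,2}$, $\mathcal S_{3,0}\otimes\det$ and $\mathcal S_{0,3}\otimes\det^{-1}$. The last two are dual, so by unitarity one has a fixed vector if and only if the other does. In that case the product of the two vectors is a nonzero invariant in $\mathcal S_{3,3}$.
\end{proof}

\subsection{A local inequality}
Fix $v\in\sP$ with $q=q_v$ large, and write $\varpi=\varpi_v$. We identify $\bG(F_v)/K_v$ with the set of lattices in $F_v^3$, with base point $b_0=\cO_v^3$. Write $b\to c$ if $b$ is a sublattice of index $q$ in $c$. For $g\in G$, the function $u(yb_0)=\Psi(gy)$, $y\in\bG(F_v)$, satisfies
\begin{equation}\label{eq:eigen}
\sum_{b:\,b\to c}u(b)=qa_v\,u(c),\qquad\sum_{c:\,b\to c}u(c)=q\bar a_v\,u(b).
\end{equation}

\begin{lemma}\label{lem:local}
There are $\Gamma_0$-invariant functions $\omega_v(b,z),\omega_v'(b,z)\geq0$, defined for $b\in\Gamma_0b_0$ and all lattices $z$, with the following properties.
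\begin{enumerate}
\item Both vanish unless $b\to z$, or $b\to c$ and $z\to c$ for some $c$. Moreover $\omega_v(b,z)=0$ if $z\in\Gamma_0b_0$.
\item For every $z$, $\sum_b(\omega_v(b,z)+\omega_v'(b,z))\ll1$.
\item Every solution of \eqref{eq:eigen} satisfies
\[
\frac{|u(b)|^2}{1+|a_v|^2}\ll\sum_z\omega_v(b,z)|u(z)|^2,\qquad|a_v|^2|u(b)|^2\ll\sum_z\omega_v'(b,z)|u(z)|^2.
\]
\end{enumerate}
The implied constants are absolute.
\end{lemma}
\begin{proof}
View the invariant $\tau$ of Lemma \ref{lem:invariant} over $F_v$. For a lattice $b$, let $\nu(b)$ be the least integer such that $\varpi^{\nu(b)}\tau$ is represented by an integral polynomial in the coordinates of a basis of $b$ and its dual basis. The function $\nu$ is $\Gamma_0$-invariant, and we scale $\tau$ so that $\nu(b_0)=0$. By Gauss's lemma and minimality, the reduction $\tau_b$ of this polynomial is a well-defined nonzero element of $\mathbb F_q[x,x^*]/(x^*(x))$. It vanishes at only $O(q^2)$ of the flags of $b/\varpi b$, since on the open cell it is a nonzero polynomial of bounded degree in three variables. We establish the following facts.
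\begin{enumerate}
\item[(i)] If $b\to c$, then $|\nu(b)-\nu(c)|\leq k$.
\item[(ii)] Given $b$, all but $O(q)$ of the $c$ with $b\to c$ have $\nu(c)=\nu(b)+k$.
\item[(iii)] Given $c$, at most one $b$ with $b\to c$ has $\nu(b)=\nu(c)-k$.
\item[(iv)] Given $b$, consider the $O(q^4)$ lattices $z\neq b$ such that $b\to c$ and $z\to c$ for some $c$. All but $O(q^3)$ of them have $\nu(z)=\nu(b)+2k$.
\end{enumerate}

Write $b=\langle f_1,f_2,f_3\rangle$ and $c=\langle\varpi^{-1}f_1,f_2,f_3\rangle$. Passing from $b$ to $c$ multiplies the coefficient of each monomial by some $\varpi^j$ with $|j|\leq k$, which gives (i). The exponent is $-k$ exactly for the products of $x_1^k$ with a monomial in $x_2^*,x_3^*$. So $\nu(c)=\nu(b)+k$ unless $\tau_b$ vanishes on all $q+1$ flags through the point $f_1$, which gives (ii).

When $\nu(c)=\nu(b)+k$, the same computation shows that $\tau_c=l(x)^k\tau'(x^*)$, where the linear form $l$ on $c/\varpi c$ has kernel $b/\varpi c$. For generic $x^*$ over $\overline{\mathbb F}_q$, the only zero of $\tau_c(\cdot,x^*)$ on the projective line $x^*=0$ is its intersection with $l=0$. So $\tau_c$ determines $b$, which gives (iii).

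In (iv) we have $c=b+z$, and we can choose the basis of $b$ so that $z=\langle\varpi^{-1}f_1,f_2,\varpi f_3\rangle$. The flag $(f_1,f_3^*)$ modulo $\varpi$ determines $b+z$ and $b\cap z$, so it arises from $O(q)$ lattices $z$. If $\tau_b$ is nonzero at this flag, then the coefficient of $(x_1x_3^*)^k$ is a unit. This is the only coefficient multiplied by $\varpi^{-2k}$ on passing to $z$, and so $\nu(z)=\nu(b)+2k$. This gives (iv). By passing to dual lattices, we see that (ii) and (iii) also hold with the arrows reversed.

Now let $b\in\Gamma_0b_0$, so that $\nu(b)=0$. Put
\[
C(b)=\{c:b\to c,\ \nu(c)=k\},\qquad D(b)=\{z\neq b:z\to c\text{ for some }c\in C(b)\}.
\]
By (ii), $|C(b)|\asymp q^2$. By (i) and (iii), $0<\nu(z)\leq2k$ on $D(b)$. Define
\[
\omega_v(b,z)=\begin{cases}1&z\in C(b),\\1&z\in D(b),\ \nu(z)=2k,\\q^{-1}&z\in D(b),\ \nu(z)<2k,\end{cases}\qquad
\omega_v'(b,z)=\begin{cases}1&b\to z,\ \nu(z)=k,\\q^{-1}&b\to z,\ |\nu(z)|<k,\\q^{-2}&b\to z,\ \nu(z)=-k,\end{cases}
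\]
and let both be zero otherwise. Property (1) holds because $\nu(z)>0$ on the support of $\omega_v$.

For (2), fix $z$. By (iii), a lattice belongs to $C(b)$ for at most one $b$. The number of $c$ with $z\to c$ and $\nu(c)=k$ is at most one if $\nu(z)=2k$, by reversed (iii), and is $O(q)$ whenever $\nu(z)>0$, by (ii). This treats $\omega_v$. In the three cases defining $\omega_v'$, the number of $b$ is at most $1$, $O(q)$ and $O(q^2)$ respectively, by (iii) and reversed (ii).

For (3), sum the first relation of \eqref{eq:eigen} over $c\in C(b)$. Each $z\in D(b)$ occurs only for $c=b+z$, so
\[
|C(b)|\,u(b)=qa_v\sum_{c\in C(b)}u(c)-\sum_{z\in D(b)}u(z).
\]
By (iv), $\sum_{z\in D(b)}\omega_v(b,z)^{-1}\ll q^4$, and Cauchy--Schwarz gives the first inequality. By (ii) and reversed (iii), $\sum_{z:\,b\to z}\omega_v'(b,z)^{-1}\ll q^2$. The second inequality follows in the same way from the second relation of \eqref{eq:eigen}.
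\end{proof}

\subsection{Proof of Proposition \ref{prop:subspace}}
We argue by induction on $\dim U$, and may assume $\delta$ small. If $U=0$, the set is empty. Suppose that $\dim U\geq1$, and that the result holds in smaller dimensions with an absolute exponent $\eta'>0$. Write $\Sigma=\Sigma(U,\delta)$.

Let $\gamma\in\cR\setminus\cR_0$ and $g\in\Sigma\cap\gamma^{-1}\Sigma$. Then $\Ad(g)Z$ is within $\delta$ of a vector $Z'\in U$ with $|S_\gamma Z'|\ll\delta$. Since $\|S_\gamma\|>\delta^{1/2}$, this vector is within $O(\delta^{1/2})$ of the hyperplane $U_\gamma\subset U$ orthogonal to a top singular vector of $S_\gamma$. Thus $\Sigma\cap\gamma^{-1}\Sigma\subset\Sigma(U_\gamma,O(\delta^{1/2}))$. Put
\[
\Sigma'=\Sigma\setminus\bigcup_{\gamma\in\cR\setminus\cR_0}\gamma^{-1}\Sigma.
\]
By \eqref{eq:crude} and induction, $\mu_\Psi(\Sigma\setminus\Sigma')\ll P^{13}\delta^{\eta'/2}$.

For each $v\in\sP(P)$ and each lattice $z$ at $v$, choose $y_z\in\bG(F_v)$ with $y_zb_0=z$. Define a function on $\bG(\BA)$ by
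\[
f=\sum_{v\in\sP(P)}\sum_z\omega_v(b_0,z)\,1_{\Sigma'y_zK^0}.
\]
We claim that $\sum_{\gamma\in\bG(F)}f(\gamma x)\ll1$ for all $x$. We may assume that $x=gy_z$, where $g\in\Sigma'$ and $\omega_v(b_0,z)\neq0$. Suppose that $\gamma x\in\Sigma'y_{z'}K^0$ with $\omega_{v'}(b_0,z')\neq0$. Then $\gamma g\in\Sigma'$, and the finite part of $\gamma$ lies in $y_{z'}K_fy_z^{-1}$. So $m(\gamma)\leq q_v^2q_{v'}^2\leq16P^4$, and the definition of $\Sigma'$ forces $\gamma\in\cR_0\subset\Gamma_0$.

If $v'\neq v$, then $\gamma z=b_0$ at $v$, contrary to Lemma \ref{lem:local}(1). Hence $v'=v$ and $z'=\gamma z$, and $f(\gamma x)=\omega_v(\gamma^{-1}b_0,z)$. Two such $\gamma$ with the same $\gamma^{-1}b_0$ differ by a bounded element of $\bG(F)\cap K_f$, and there are $O(1)$ of those. The claim now follows from Lemma \ref{lem:local}(2).

The claim implies $\int_{\bG(\BA)}f|\Psi|^2\ll1$. The same argument applies to $\omega_v'$ if we use a single place $v$. By Lemma \ref{lem:local}(3),
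\[
\mu_\Psi(\Sigma')\sum_{v\in\sP(P)}\frac1{1+|a_v|^2}\ll1,\qquad\mu_\Psi(\Sigma')\max_{v\in\sP(P)}(1+|a_v|^2)\ll1.
\]
Multiplying these gives $\mu_\Psi(\Sigma')^2\ll P^{-1}\log P$. Altogether $\mu_\Psi(\Sigma)\ll P^{-1/3}+P^{13}\delta^{\eta'/2}$. Taking $c_0\leq\eta'/30$, and small enough for Lemma \ref{lem:invariant}, we obtain the exponent $c_0/3$. This completes the induction.\qed

\section{Lifting to the group}\label{sec:lift}
It remains to prove Proposition \ref{prop:lift}. We use a version of the representation-theoretic microlocal lift (compare \cite{SV07}), adapted to the scale $\delta$.

\subsection{Construction of the lift}
Identify $S=M\backslash K$ with the round $3$-sphere, on which $K$ acts by rotations, and let $s_0$ be the identity coset. The principal series
\[
(\pi(g)f)(s)=e^{(1+i\lambda)A(sg)}f(\kappa(sg))
\]
is unitary on $L^2(S)$, and the constant function $1$ is a cyclic vector \cite{He}. The matrix coefficients of $1$ and of $\psi$ are both multiples of the spherical function with parameter $\lambda$. So there is a $G$-equivariant map $j:L^2(S)\to L^2(\cY)$ with $j(1)=\psi$, which is an isometry up to a factor $\asymp1$. It sends $C^\infty(S)$ continuously to smooth functions, and these are Hecke eigenfunctions.

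Put $R=\lambda\delta^{1-\epsilon}$, so that $R\geq\lambda^{1/2}$. Let $f_1\geq0$ be a standard radial bump function about $s_0$, of radius $1/(10R)$ and $L^2$-norm one. Put $f_2=(\pi(H)-i\lambda)f_1$ and $\Psi_i=j(f_i)$. The operator $\pi(H)$ is the sum of a vector field that vanishes at $s_0$ and multiplication by $(1+i\lambda)\partial_tA(sa(t))|_{t=0}$. The last derivative attains its maximum $1$ at $s_0$, so it is $1+O(R^{-2})$ on the support of $f_1$. Hence $\|f_2\|_2\ll1+\lambda R^{-2}\ll1$.

\subsection{Averaging over small balls}
Let $\cB$ be the set of $h\in G$ such that $ho$ is within $\delta$ of $o$. Its volume is $\asymp\delta^4$. For $f\in L^2(S)$ we have
\begin{equation}\label{eq:poisson}
\int_\cB\Big|\int_Sf(s)e^{(1+i\lambda)A(sh)}ds\Big|^2dh\ll\delta^4(\lambda\delta)^{-3}\|f\|_2^2.
\end{equation}
To see this, majorize $1_\cB$ by a smooth cutoff at scale $\delta$ on $G/K$, and expand the square. The gradient of $h\mapsto A(sh)$ is a unit vector that depends diffeomorphically on $s$. So the phase $A(sh)-A(s'h)$ has gradient $\asymp|s-s'|$, and all its derivatives are $O(|s-s'|)$. Integration by parts bounds the kernel by $O(\delta^4(1+\lambda\delta|s-s'|)^{-4})$, and Schur's test gives \eqref{eq:poisson}.

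Let $\Pi$ be the projection of $L^2(S)$ onto the spherical harmonics of degree at most $R$. For $g\in G$, the map $f\mapsto j(f)(g)$ is a distribution on $S$. Let $F_g$ be its image under $\Pi$. The function $k\mapsto\Psi_1(gk)$ is the zonal convolution of this distribution with $f_1$. On harmonics of degree $n\leq R$, that convolution is multiplication by a number $\gg\int_Sf_1\asymp R^{-3/2}$, because the normalized zonal harmonic of degree $n$ is at least $1/2$ on the support of $f_1$. Therefore
\begin{equation}\label{eq:Fg}
\|F_g\|_2^2\ll R^3\int_K|\Psi_1(gk)|^2dk.
\end{equation}
For $h\in\cB$ we have
\begin{equation}\label{eq:split}
\psi(gh)=\int_SF_g(s)e^{(1+i\lambda)A(sh)}ds+j\big((1-\Pi)\pi(h)1\big)(g).
\end{equation}
All derivatives of $s\mapsto A(sh)$ are $O(\delta)$, and $\lambda\delta\geq1$. So $\|(1-\Pi)\pi(h)1\|_2\ll_n(\lambda\delta/R)^n=\delta^{n\epsilon}$ for every $n$, and we fix $n\geq1/\epsilon$.

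Write $\widetilde\sT_\delta$ for the preimage of $\sT_\delta(g_0\ell_0)$ in $G$. It is right $K$-invariant, and $\widetilde\sT_\delta\subset\widetilde\sT_{2\delta}h$ for $h\in\cB$. By \eqref{eq:poisson}--\eqref{eq:split},
\begin{equation}\label{eq:ball}
\int_{\widetilde\sT_\delta}|\psi|^2\ll\delta^{-4}\int_{\widetilde\sT_{2\delta}}\int_\cB|\psi(gh)|^2dh\,dg\ll\delta^{-3\epsilon}\int_{\widetilde\sT_{2\delta}}|\Psi_1|^2+\delta^2.
\end{equation}

\subsection{Proof of Proposition \ref{prop:lift}}
The derivative of $e^{-i\lambda t}\Psi_1(ga(t))$ with respect to $t$ is $e^{-i\lambda t}\Psi_2(ga(t))$. So for $0\leq t\leq1$ the Sobolev inequality gives
\[
|\Psi_1(ga(t))|^2\ll\int_0^1\big(|\Psi_1|^2+|\Psi_2|^2\big)(ga(t'))\,dt'.
\]
Using the invariance of Haar measure twice, we obtain
\[
\int_{\widetilde\sT_{2\delta}}|\Psi_1|^2=\int_G\int_0^11_{\widetilde\sT_{2\delta}}(ga(t))\,|\Psi_1(ga(t))|^2dt\,dg\ll\int_G\Lambda(g)\big(|\Psi_1(g)|^2+|\Psi_2(g)|^2\big)dg.
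\]
Together with \eqref{eq:ball}, this proves the proposition.\qed

\begin{thebibliography}{99}
\bibitem{BS17} M. D. Blair and C. D. Sogge, \emph{Refined and microlocal Kakeya--Nikodym bounds of eigenfunctions in higher dimensions}, Comm. Math. Phys. 356 (2017), 501--533.
\bibitem{BS18} M. D. Blair and C. D. Sogge, \emph{Concerning Toponogov's theorem and logarithmic improvement of estimates of eigenfunctions}, J. Differential Geom. 109 (2018), 189--221.
\bibitem{BV} E. Bombieri and J. Vaaler, \emph{On Siegel's lemma}, Invent. Math. 73 (1983), 11--32.
\bibitem{BL} J. Bourgain and E. Lindenstrauss, \emph{Entropy of quantum limits}, Comm. Math. Phys. 233 (2003), 153--171.
\bibitem{EMM} A. Eskin, G. Margulis and S. Mozes, \emph{Upper bounds and asymptotics in a quantitative version of the Oppenheim conjecture}, Ann. of Math. 147 (1998), 93--141.
\bibitem{FMT} J. Franke, Yu. I. Manin and Y. Tschinkel, \emph{Rational points of bounded height on Fano varieties}, Invent. Math. 95 (1989), 421--435.
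\bibitem{GWX} C. Gao, S. Wu and Y. Xi, \emph{Sharp microlocal Kakeya--Nikodym estimates for eigenfunctions with applications}, arXiv:2509.01116.
\bibitem{GPR} S. Gelbart, I. Piatetski-Shapiro and S. Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, Springer, 1987.
\bibitem{Go} R. Godement, \emph{Domaines fondamentaux des groupes arithm\'etiques}, S\'eminaire Bourbaki, expos\'e 257 (1962/63).
\bibitem{He} S. Helgason, \emph{Geometric analysis on symmetric spaces}, 2nd ed., Amer. Math. Soc., 2008.
\bibitem{Ho24} J. Hou, \emph{Restrictions of Maass forms on $\mathrm{SL}(2,\BC)$ to hyperbolic surfaces and geodesic tubes}, arXiv:2410.17164.
\bibitem{Ho25} J. Hou, \emph{Kakeya--Nikodym norms of Maass forms on $\U(2,1)$}, arXiv:2512.03482.
\bibitem{HH} J. Hou and X. Huang, \emph{$L^q$-norm bounds for arithmetic eigenfunctions via microlocal Kakeya--Nikodym estimate}, arXiv:2602.05697.
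\bibitem{HS} Z. Huang and N. de Saxc\'e, \emph{Local distribution of rational points in flag varieties}, arXiv:2510.09954.
\bibitem{IS} H. Iwaniec and P. Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. 141 (1995), 301--320.
\bibitem{Lai} K. F. Lai, \emph{Tamagawa number of reductive algebraic groups}, Compositio Math. 41 (1980), 153--188.
\bibitem{LX} D. Liu and Y. Xi, \emph{Sharp Kakeya--Nikodym bounds for eigenfunctions via Mizohata--Takeuchi estimates}, arXiv:2612.43399.
\bibitem{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford Univ. Press, 1995.
\bibitem{Ma15} S. Marshall, \emph{Restrictions of $SL_3$ Maass forms to maximal flat subspaces}, Int. Math. Res. Not. (2015), no. 16, 6988--7015.
\bibitem{Ma16} S. Marshall, \emph{Geodesic restrictions of arithmetic eigenfunctions}, Duke Math. J. 165 (2016), 463--508.
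\bibitem{SS1} Z. Shem-Tov and L. Silberman, \emph{Arithmetic quantum unique ergodicity for products of hyperbolic $2$- and $3$-spaces}, arXiv:2206.05955.
\bibitem{SS2} Z. Shem-Tov and L. Silberman, \emph{Homogeneity of arithmetic quantum limits for hyperbolic $4$-manifolds}, arXiv:2402.18218.
\bibitem{SV07} L. Silberman and A. Venkatesh, \emph{On quantum unique ergodicity for locally symmetric spaces}, Geom. Funct. Anal. 17 (2007), 960--998.
\bibitem{SV} L. Silberman and A. Venkatesh, \emph{Entropy bounds and quantum unique ergodicity for Hecke eigenfunctions on division algebras}, arXiv:1606.02267.
\bibitem{So88} C. D. Sogge, \emph{Concerning the $L^p$ norm of spectral clusters for second-order elliptic operators on compact manifolds}, J. Funct. Anal. 77 (1988), 123--138.
\bibitem{So11} C. D. Sogge, \emph{Kakeya--Nikodym averages and $L^p$-norms of eigenfunctions}, Tohoku Math. J. 63 (2011), 519--538.
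\bibitem{StV} T. Struppeck and J. D. Vaaler, \emph{Inequalities for heights of algebraic subspaces and the Thue--Siegel principle}, in Analytic number theory, Progr. Math. 85, Birkh\"auser, 1990, 493--528.
\end{thebibliography}

\end{document}
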